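\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Sums of generic dilates modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $A\subseteq\ZZ/p\ZZ$ has density $\alpha<1/2$, then the least possible density of $A+\lambda\cdot A$, as $p$ and then $\lambda$ tend to infinity, is within a constant factor of $e^{\sqrt{2\log(1/\alpha)}}\alpha$. On the way, we prove a conjecture of Conlon and Lim identifying this limit with the solution to an extremal problem on the torus. We also answer a question of theirs on longer sums: for all large $k$, the density threshold above which $A+\dots+A+\lambda\cdot A$, with $k$ summands, must be the whole group is exactly $1/(4(k-1))$.
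\end{abstract}

\section{Introduction}

Let $p$ be a prime and $\FF_p=\ZZ/p\ZZ$. Given $A\subseteq\FF_p$ and an integer or residue $\lambda$, write
\[A+\lambda\cdot A=\{a+\lambda a':a,a'\in A\}.\]
This paper is about how small such a sum of dilates can be when $A$ has a given density.

In characteristic zero, much is known about the corresponding problem. For $A\subset\ZZ$ and an integer $\lambda$, Bukh~\cite{B08} showed that $|A+\lambda\cdot A|\geq(|\lambda|+1)|A|-o(|A|)$. For $A\subset\RR$ and transcendental $\lambda$, Conlon and Lim~\cite{CL23} used compressions to show that $|A+\lambda\cdot A|\geq e^{c\sqrt{\log|A|}}|A|$, which is tight apart from the value of $c$.

The study of the problem in $\FF_p$ goes back to Plagne~\cite{P11} and Fiz Pontiveros~\cite{F13}. Writing $mA$ for the $m$-fold sumset of $A$, define, for $k\geq2$ and $0<\alpha<1$,
\[\ex_p(k,\lambda,\alpha)=\min\{|(k-1)A+\lambda\cdot A|/p: A\subseteq\FF_p,\ |A|\geq\alpha p\}\]
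and $\ex(k,\lambda,\alpha)=\limsup_p\ex_p(k,\lambda,\alpha)$. Fiz Pontiveros showed that $\ex(2,\lambda,\alpha)=(|\lambda|+1)\alpha$ when $\alpha$ is small in terms of $\lambda$. The opposite regime is described by
\[\ex(\alpha)=\limsup_{\lambda\to\infty}\ex(2,\lambda,\alpha).\]
This function was introduced by Conlon and Lim~\cite{CL24}, who proved that
\[e^{c(\log(1/\alpha))^{1/7}}\alpha\leq\ex(\alpha)\leq e^{C\sqrt{\log(1/\alpha)}}\alpha\]
for $\alpha<1/2$. Their lower bound rests on Sanders' form of the Bogolyubov--Ruzsa lemma~\cite{S12}. They observed that the conjectured optimal form of that lemma would raise $1/7$ to $1/2$ (see Raghavan~\cite{R25} for recent progress on the related Freiman--Ruzsa theorem), though even this would leave an unspecified constant in the exponent. Our main result determines $\ex(\alpha)$ up to a constant factor. All logarithms are natural.

\begin{thm}\label{thm:main}
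There is an absolute constant $c>0$ such that, for all $0<\alpha<1/2$,
\[c\,e^{\sqrt{2\log(1/\alpha)}}\alpha\leq\ex(\alpha)\leq e^{\sqrt{2\log(1/\alpha)}}\alpha.\]
\end{thm}

The proof passes through a continuous problem. Let $\TT=\RR/\ZZ$ and let $\sigma$ be the shift on $\TT^\ZZ$, given by $(\sigma x)_i=x_{i+1}$. We write $\mu$ for the Haar probability measure on any compact group and call a subset of $\TT^\ZZ$ a \emph{cylinder} if membership depends on only finitely many coordinates. Set
\[\Sigma_k(B)=(k-1)B+\sigma B,\qquad
\tau_k(\alpha)=\inf\{\mu(\Sigma_k(B)):B\text{ an open cylinder},\ \mu(B)>\alpha\}.\]
Closed cylinders give the same infimum, as one sees by passing to compact subsets in one direction and to small neighbourhoods in the other. The function $\tau_2$ is the one called $\ex_T$ in~\cite{CL24}, where it is proved that $\ex(\alpha)\leq\tau_2(\alpha)$ and conjectured that equality holds.

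We prove this conjecture in a stronger form. Call a sequence of pairs $(p_\nu,\lambda_\nu)$, with $p_\nu$ prime and $\lambda_\nu\in\FF_{p_\nu}$, \emph{generic} if, for each non-zero $f\in\ZZ[x]$, we have $f(\lambda_\nu)\neq0$ in $\FF_{p_\nu}$ for all large $\nu$. This is the case, for instance, if the $\lambda_\nu$ are integers tending to infinity and $p_\nu>\lambda_\nu^\nu$.

\begin{thm}\label{thm:limit}
For every $k\geq2$, every $0<\alpha<1$ and every generic sequence,
\[\lim_{\nu\to\infty}\ex_{p_\nu}(k,\lambda_\nu,\alpha)=\tau_k(\alpha).\]
In particular, $\ex(k,\lambda,\alpha)\to\tau_k(\alpha)$ as $\lambda\to\infty$ and $\ex(\alpha)=\tau_2(\alpha)$.
\end{thm}

Fiz Pontiveros~\cite{F13} proved that $\ex(2,\lambda,\alpha)<1$ for $\alpha<1/2$ and conjectured that $\ex(k,\lambda,\alpha)<1$ for $\alpha<1/k$. Conlon and Lim~\cite{CL24} disproved this, showing that density $1/(k+1)$ already forces $\ex(k,\lambda,\alpha)=1$ when $k$ and then $\lambda$ are large, and asked how the true threshold depends on $k$. We find its exact value for all large $k$.

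\begin{thm}\label{thm:threshold}
Let $k$ be sufficiently large. If $\alpha<\frac1{4(k-1)}$, then $\ex(k,\lambda,\alpha)<1$ for all large $\lambda$. If $\alpha>\frac1{4(k-1)}$, then $\ex(k,\lambda,\alpha)=1$ for all large $\lambda$.
\end{thm}

Let us first see where the upper bound in Theorem~\ref{thm:main} comes from. Put $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, so that $\int_0^1H=1/2$. By the weighted AM--GM inequality,
\begin{equation}\label{eq:amgm}
a+b\geq e^{H(\theta)}a^\theta b^{1-\theta}
\end{equation}
for $a,b>0$ and $0\leq\theta\leq1$, with equality when $\theta=a/(a+b)$. The trapezium rule with step $1/n$ underestimates the integral of the concave function $-\theta\log\theta$, and does so by $1/(4n^2)$ on the first step alone. Hence $\sum_{i=0}^nH(i/n)\leq n/2-1/(2n)$.

Now let $L=\sqrt{2\log(1/\alpha)}$ and $n=\lceil L\rceil\geq2$. Take $B$ to be the set of $x$ with $x_i\in[0,b_i]$ for $1\leq i\leq n$, where $b_i=s/\binom{n-1}{i-1}$ and $s$ is chosen so that $\prod b_i=\alpha$. For $n=3$, this box appears in~\cite{CL24}. The bound $\binom rj\leq e^{rH(j/r)}$ gives $s^n\leq\alpha e^{(n-1)^2/2}<1$, so $\mu(B)=\alpha$. Since $b_{i+1}/(b_i+b_{i+1})=i/n$,
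\[\mu(B+\sigma B)\leq\prod_{i=1}^{n-1}(b_i+b_{i+1})=e^{\sum_iH(i/n)}\alpha^{1-1/n}\leq e^{L+\frac{(n-L)^2-1}{2n}}\alpha\leq e^L\alpha.\]
Increasing $s$ by an arbitrarily small amount shows that $\tau_2(\alpha)\leq e^L\alpha$.

For the lower bound, we follow the strategy that Conlon and Lim~\cite{CL23} devised for transcendental dilates: regard the dilation as a shift, compress in a way that respects the shift, and then combine a Brunn--Minkowski inequality with a second estimate, special to compressed sets, that controls its error terms. Theorem~\ref{thm:limit} makes the first step available in $\FF_p$. To lose only a constant factor in the last step, we use Knothe's proof~\cite{K57} of the Brunn--Minkowski inequality, with a different weight in each coordinate. No Freiman-type theorem is needed.

\section{Proof of Theorem~\ref{thm:limit}}

We start on the torus, where the role of the Cauchy--Davenport theorem is played by the following result.

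\begin{lem}[Kneser~\cite{K56}]\label{lem:kneser}
If $A$ and $B$ are non-empty closed subsets of a compact connected abelian group, then $\mu(A+B)\geq\min\{1,\mu(A)+\mu(B)\}$.
\end{lem}

A \emph{box} is a set $\prod_{i\in\ZZ}[0,b_i]$ with $0<b_i\leq1$ for all $i$ and $b_i=1$ for all but finitely many $i$. A \emph{staircase} is a finite union of boxes. We view a staircase either in $[0,1]^\ZZ$ or through its image in $\TT^\ZZ$, which has the same measure. Sums are taken in $\TT^\ZZ$, so the sum of the boxes with sides $b_i$ and $b_i'$ is the box with sides $\min\{1,b_i+b_i'\}$. The next lemma adapts the compression argument of~\cite{CL23}.

\begin{lem}\label{lem:compress}
If $B$ is a closed cylinder with $\mu(B)>\alpha$, then there is a staircase $B'$ with $\mu(B')>\alpha$ and $\mu(\Sigma_k(B'))\leq\mu(\Sigma_k(B))$.
\end{lem}

\begin{proof}
For a closed cylinder $D$, let $C_i(D)$ be obtained by replacing each non-empty fibre of $D$ in direction $i$ by the arc $[0,g]$, where $g$ is the measure of the fibre. This operation preserves measure and inclusions, and $C_i(D)$ is closed because $g$ is upper semicontinuous. Applying Lemma~\ref{lem:kneser} to the fibres gives $C_i(D)+C_i(D')\subseteq C_i(D+D')$. We also have $C_i(\sigma D)=\sigma C_{i+1}(D)$.

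After shifting, we may suppose that $B$ depends only on the coordinates $1,\dots,N$. Let $C=C_N\circ\dots\circ C_0$ and $B^*=C(B)$. Since $C_0$ and $C_{N+1}$ fix every set depending only on these coordinates, $C(\sigma B)=\sigma B^*$. Therefore, $\Sigma_k(B^*)\subseteq C(\Sigma_k(B))$ and so $\mu(\Sigma_k(B^*))\leq\mu(\Sigma_k(B))$.

Identify $\TT$ with $[0,1)$. If a set is closed under decreasing the $i$-th coordinate, then so is its image under any $C_j$. Thus, $B^*$ is a down-set in $[0,1)^N$. For a large integer $q$, let $B'\subseteq B^*$ be the union of the boxes with sides $x_1,\dots,x_N$, taken over all $x\in B^*$ whose coordinates are positive multiples of $1/q$. Then $B'$ contains $y-(1/q,\dots,1/q)$ for every $y\in B^*$ with all $y_i\geq1/q$, so $\mu(B')\geq\mu(B)-N/q>\alpha$.
\end{proof}

Suppose that $B$ is a staircase and that $\xi=(\xi_j)$ is a character of $\TT^\ZZ$ with $\xi_i\neq0$. Let $g$ be the length of the fibre of $B$ in direction $i$, regarded as a function of the other coordinates. Integrating over the $i$-th coordinate first, we get
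\begin{equation}\label{eq:fourier}
|\widehat{1_B}(\xi)|\leq\int\frac{|\sin(\pi\xi_ig)|}{\pi|\xi_i|}\,d\mu\leq\int\frac{\sin(\pi g)}{\pi}\,d\mu.
\end{equation}
We use this to show that a small loss of density is harmless. Below, $e_i$ denotes the $i$-th coordinate vector.

\begin{lem}\label{lem:cont}
For all $0<\alpha<1$, $\tau_k(\alpha)=\sup_{\alpha'<\alpha}\tau_k(\alpha')$.
\end{lem}

\begin{proof}
Let $\beta$ be the supremum. It is clear that $\beta\leq\tau_k(\alpha)$, so we may assume that $\beta<1$. For small $\varepsilon>0$, Lemma~\ref{lem:compress} gives a staircase $B$ with $\mu(B)>\alpha-\varepsilon\geq\alpha/2$ such that $S=\Sigma_k(B)$ has $\mu(S)\leq\beta+\varepsilon\leq(1+\beta)/2$. The convolution of $1_{\sigma B}$ with $k-1$ copies of $1_B$ vanishes on the complement $S^c$, so
\[\sum_\xi\widehat{1_B}(\xi)^{k-1}\,\widehat{1_{\sigma B}}(\xi)\,\overline{\widehat{1_{S^c}}(\xi)}=0.\]
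By Cauchy--Schwarz and Parseval, $\mu(B)^k\mu(S^c)\leq\max_{\xi\neq0}|\widehat{1_B}(\xi)|^{k-1}$. Hence $|\widehat{1_B}(\xi)|\geq\kappa$ for some $\xi\neq0$ and some $\kappa>0$ depending only on $k$, $\alpha$ and $\beta$. Choosing $i$ with $\xi_i\neq0$, we deduce from~\eqref{eq:fourier} that $\int_{g>0}(1-g)\,d\mu\geq\kappa$.

Let $\delta=\varepsilon/\kappa$, which we may assume is at most $1$, and $B'=B+[0,\delta]e_i$. Then
\[\mu(B')=\mu(B)+\int_{g>0}\min\{\delta,1-g\}\,d\mu\geq\mu(B)+\delta\kappa>\alpha.\]
On the other hand, $\Sigma_k(B')=S+[0,(k-1)\delta]e_i+[0,\delta]e_{i-1}$ has measure at most $\mu(S)+k\delta$, since the fibres of a staircase are arcs. Thus, $\tau_k(\alpha)\leq\beta+\varepsilon+k\varepsilon/\kappa$ and we let $\varepsilon\to0$.
\end{proof}

We now turn to $\FF_p$. Fix primes $p_\nu\to\infty$ and a non-principal ultrafilter $\cU$ on the positive integers. The ultraproduct $\FF=\prod_\cU\FF_{p_\nu}$ is a field of characteristic zero. For each $\xi\in\FF$, we fix a representing sequence $(\xi_\nu)$. Any $\gamma_1,\dots,\gamma_d\in\FF$ then have \emph{associated maps}
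\[\psi_\nu:\FF_{p_\nu}\to\TT^d,\qquad x\mapsto(\gamma_{1,\nu}x/p_\nu,\dots,\gamma_{d,\nu}x/p_\nu).\]
If the $\gamma_l$ are linearly independent over $\ZZ$, then, by Weyl's criterion, these maps \emph{equidistribute}, in that the image of the uniform measure converges weakly to $\mu$ along $\cU$.

We need a version of Green's arithmetic removal lemma~\cite{G05} whose output lives on a torus. Arguments of this kind are known (see Candela and Sisask~\cite{CS11} and, for the limit construction, Szegedy~\cite{Sz18}), but we give a proof of the form we use.

\begin{lem}\label{lem:removal}
Let $s\geq3$ and $\varepsilon>0$, and suppose that $E_{1,\nu},\dots,E_{s,\nu}\subseteq\FF_{p_\nu}$ satisfy $0\notin E_{1,\nu}+\dots+E_{s,\nu}$ for all $\nu$. Then there are $\gamma_1,\dots,\gamma_d\in\FF$, with associated maps $\psi_\nu$, and closed sets $D_1,\dots,D_s\subseteq\TT^d$ such that $0\notin D_1+\dots+D_s$ and, for each $j$,
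\[\lim_\cU|\{x\in E_{j,\nu}:\psi_\nu(x)\notin D_j\}|/p_\nu\leq\varepsilon.\]
\end{lem}

\begin{proof}
For $\xi\in\FF$, let $c_j(\xi)=\lim_\cU\widehat{1_{E_{j,\nu}}}(\xi_\nu)$, where Fourier coefficients are taken with respect to the uniform probability measure. By Parseval, $\sum_\xi|c_j(\xi)|^2\leq1$. The additive group $\Gamma$ generated by $1$ and the supports of the $c_j$ is therefore countable. Let $G$ be its compact dual and let $f_j\in L^2(G)$ be a Borel function with Fourier coefficients $c_j$.

Any finitely generated $\Gamma'\leq\Gamma$ is free, and a basis for it gives both a quotient map $\pi:G\to\TT^d$ and equidistributing maps $\psi_\nu$. Comparing Fourier coefficients, we see that the image under $\psi_\nu$ of the measure with mass $1/p_\nu$ at each point of $E_{j,\nu}$ converges weakly along $\cU$ to $\pi_*(f_j\mu)$. Hence $0\leq\pi_*(f_j\mu)\leq\mu$. Letting $\Gamma'$ increase to $\Gamma$, we find that $0\leq f_j\leq1$ almost everywhere.

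By hypothesis, $\sum_{\xi\in\FF_{p_\nu}}\prod_j\widehat{1_{E_{j,\nu}}}(\xi)=0$. For $\delta>0$, the set $\Lambda_\nu$ of $\xi$ with $|\widehat{1_{E_{1,\nu}}}(\xi)|>\delta$ has size at most $\delta^{-2}$. Since $s\geq3$, Cauchy--Schwarz and Parseval show that the terms outside $\Lambda_\nu$ contribute at most $\delta$ in absolute value. The ultraproduct of the $\Lambda_\nu$ is a finite set outside which $|c_1|\leq\delta$, so the same estimate gives $|\sum_\xi\prod_jc_j(\xi)|\leq2\delta$. As $\delta$ was arbitrary, $f_1*\dots*f_s(0)=0$. Writing $U_j=\{f_j>0\}$, this says that $U_1\times\dots\times U_s$ is null in the group $\{x\in G^s:\sum x_j=0\}$.

Let $V_j$ be the set of $y\in\TT^d$ such that $U_j$ has relative measure greater than $1-1/s$ in the fibre $\pi^{-1}(y)$. By martingale convergence, we can fix $\Gamma'\ni 1$ so that $\mu(U_j\setminus\pi^{-1}V_j)<\varepsilon$ for all $j$. If $(x_1,\dots,x_s)$ is a random solution to $\sum x_j=0$ in $G$ and we condition on all the $\pi(x_j)$, then each $x_j$ is uniform on its fibre. By the union bound, $V_1\times\dots\times V_s$ must therefore be null in $\{y\in(\TT^d)^s:\sum y_j=0\}$.

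Choose compact sets $W_j$ of Lebesgue density points of $V_j$ with $\mu(U_j\setminus\pi^{-1}W_j)<\varepsilon$. Suppose that some $y_j\in W_j$ sum to $0$. Pick $t_1,\dots,t_{s-1}$ independently and uniformly from $[-r,r]^d$ and put $t_s=-t_1-\dots-t_{s-1}$. Each $t_j$ lies in $[-sr,sr]^d$ and has density at most $(2r)^{-d}$. Hence, with probability tending to $1$ as $r\to0$, we have $y_j+t_j\in V_j$ for all $j$, a contradiction. So $0\notin W_1+\dots+W_s$ and, by compactness, the same holds for small closed neighbourhoods $D_j$ of the $W_j$. Since $\pi_*(f_j\mu)$ gives mass less than $\varepsilon$ to the complement of $W_j$, the lemma follows by weak convergence.
\end{proof}

The frequencies $\gamma_l$ may satisfy many relations involving $\lambda$. The next lemma shows that, nevertheless, a single shift is enough to model the dilation.

\begin{lem}\label{lem:model}
Let $(p_\nu,\lambda_\nu)$ be generic, let $A_\nu\subseteq\FF_{p_\nu}$ have size at least $\alpha p_\nu$ and put $S_\nu=(k-1)A_\nu+\lambda_\nu\cdot A_\nu$. Let $\varepsilon>0$.
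\begin{enumerate}
\item[(a)] If $|S_\nu|/p_\nu\to\beta$, then there is a closed cylinder $B$ with $\mu(B)\geq\alpha-k\varepsilon$ and $\mu(\Sigma_k(B))\leq\beta+\varepsilon$.
\item[(b)] If $k\geq3$ and $0\notin S_\nu$ for all $\nu$, then there is a closed cylinder $B$ with $\mu(B)\geq\alpha-k\varepsilon$ and $0\notin\Sigma_k(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:removal} with $E_{1,\nu}=\dots=E_{k-1,\nu}=A_\nu$ and $E_{k,\nu}=\lambda_\nu\cdot A_\nu$, together with, in case (a), the further set $E_{k+1,\nu}=-(\FF_{p_\nu}\setminus S_\nu)$.

By genericity, $\lambda=(\lambda_\nu)\in\FF$ is transcendental over $\QQ$. Let $\eta_1,\dots,\eta_r$ be a basis for the $\QQ(\lambda)$-span of $\gamma_1,\dots,\gamma_d$. After rescaling this basis to clear denominators, there is some $N$ such that each $\gamma_l$ is an integer combination of the $\lambda^i\eta_j$ with $1\leq i\leq N-1$. Consider the list
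\[\lambda\eta_1,\dots,\lambda^N\eta_1,\ \lambda\eta_2,\dots,\lambda^N\eta_2,\ \dots,\ \lambda\eta_r,\dots,\lambda^N\eta_r.\]
Its terms are linearly independent over $\ZZ$, so the associated maps $\phi_\nu:\FF_{p_\nu}\to\TT^{rN}$ equidistribute. We regard $\TT^{rN}$ as the coordinates $1,\dots,rN$ of $\TT^\ZZ$. The integer combinations above define a homomorphism $P:\TT^\ZZ\to\TT^d$ which uses only those coordinates in this range whose index is not a multiple of $N$. At each such index, multiplication by $\lambda$ moves us to the next term of the list. Therefore, for $\cU$-almost all $\nu$ and all $x\in\FF_{p_\nu}$,
\[\psi_\nu(x)=P\phi_\nu(x)\qquad\text{and}\qquad\psi_\nu(\lambda_\nu x)=P\sigma\phi_\nu(x).\]

Let
\[B=\{z\in\TT^\ZZ:Pz\in D_1\cap\dots\cap D_{k-1},\ P\sigma z\in D_k\}.\]
This is a closed set depending only on the coordinates $1,\dots,rN$, and the proportion of $x\in\FF_{p_\nu}$ with $\phi_\nu(x)\in B$ has limit at least $\alpha-k\varepsilon$. By equidistribution, $\mu(B)\geq\alpha-k\varepsilon$. Moreover, $P(\Sigma_k(B))\subseteq D_1+\dots+D_k$, which proves (b). In case (a), the same inclusion shows that $\Sigma_k(B)$ misses the closed set $P^{-1}(-D_{k+1})$, whose measure is at least $1-\beta-\varepsilon$, again by equidistribution.
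\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\beta=\liminf_\nu\ex_{p_\nu}(k,\lambda_\nu,\alpha)$. Applying Lemma~\ref{lem:model}(a) along a suitable subsequence gives $\tau_k(\alpha-(k+1)\varepsilon)\leq\beta+\varepsilon$ for all small $\varepsilon>0$. By Lemma~\ref{lem:cont}, $\tau_k(\alpha)\leq\beta$.

Conversely, let $B$ be an open cylinder with $\mu(B)>\alpha$ and choose an open cylinder $B'$ with $\overline{B'}\subseteq B$ and $\mu(B')>\alpha$. For large $\nu$, define $\phi_\nu(x)=(\lambda_\nu^ix/p_\nu)_{i\in\ZZ}$, so that $\phi_\nu(\lambda_\nu x)=\sigma\phi_\nu(x)$. By genericity and Weyl's criterion, these maps equidistribute as $\nu\to\infty$. Hence $A_\nu=\phi_\nu^{-1}(B')$ eventually has size at least $\alpha p_\nu$. Since $\phi_\nu$ maps $(k-1)A_\nu+\lambda_\nu\cdot A_\nu$ into the closed set $\Sigma_k(\overline{B'})$, we get $\limsup_\nu\ex_{p_\nu}(k,\lambda_\nu,\alpha)\leq\mu(\Sigma_k(B))$.

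Finally, given integers $\lambda_\nu\to\infty$, choose primes $p_\nu>\lambda_\nu^\nu$ for which $\ex_{p_\nu}(k,\lambda_\nu,\alpha)$ is within $1/\nu$ of $\ex(k,\lambda_\nu,\alpha)$. This sequence is generic, so $\ex(k,\lambda_\nu,\alpha)\to\tau_k(\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $B\subseteq[0,1]^\ZZ$ is a staircase depending only on the coordinates $1,\dots,N$, and
\[\mu(B)=\alpha,\qquad\mu(B+\sigma B)=K\alpha,\qquad L=\sqrt{2\log(1/\alpha)}.\]
Our aim is to show that $\log K\geq L-O(1)$. What we gain from compression is that, for any $x,y\in B$, the set $B+\sigma B$ contains every $z$ with
\begin{equation}\label{eq:down}
0\leq z_i\leq\min\{1,y_i+x_{i+1}\}\qquad\text{for }0\leq i\leq N.
\end{equation}

Let $t_0,\dots,t_N$ be independent and uniform on $(0,1)$. We will estimate volumes using the following standard fact about triangular maps, which underlies Knothe's argument~\cite{K57}.

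\begin{lem}\label{lem:triangular}
For $0\leq i\leq N$, let $Z_i$ be a measurable function of $t_0,\dots,t_i$ which is continuous and piecewise smooth in $t_i$, with derivative $Z_i'$ bounded above and below by positive constants. If $Z=(Z_0,\dots,Z_N)$ takes values in a measurable set $S\subseteq[0,1]^{N+1}$, then
\[\log\mu(S)\geq\sum_{i=0}^N\EE\log Z_i'.\]
\end{lem}

\begin{proof}
Changing variables in $t_N,t_{N-1},\dots,t_0$ in turn gives $\EE[1_S(Z)\prod_iZ_i']\leq\mu(S)$. Now apply Jensen's inequality.
\end{proof}

For a uniformly random point of $B$, the density of the $i$-th coordinate, given that the preceding ones are $x_1,\dots,x_{i-1}$, is a non-increasing step function. Let $Q_i(x_1,\dots,x_{i-1};\cdot)$ be the inverse of its distribution function. This is continuous and piecewise linear, with slopes from a finite set of positive numbers. For $i=0$ and $i=N+1$, we take $Q_i$ to be the identity. Define recursively, for $0\leq i\leq N$,
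\[Y_i=Q_i(Y_1,\dots,Y_{i-1};t_i),\qquad X_{i+1}=Q_{i+1}(X_1,\dots,X_i;t_i).\]
Both $(X_1,\dots,X_N)$ and $(Y_1,\dots,Y_N)$ are uniform on $B$, and they are coupled so that $Y_i$ and $X_{i+1}$ are driven by the same variable $t_i$. Write $Y_i'$ and $X_{i+1}'$ for their derivatives with respect to $t_i$, and let
\[u_i=-\EE\log Y_i',\qquad\text{so that also}\qquad u_{i+1}=-\EE\log X_{i+1}',\]
where $u_0=u_{N+1}=0$. Since $\EE Y_i'\leq1$, each $u_i$ is non-negative. Since $1/Y_i'$ is the conditional density at $Y_i$ and these densities multiply to $1/\alpha$,
\begin{equation}\label{eq:total}
u_1+\dots+u_N=\log(1/\alpha)=L^2/2.
\end{equation}
If $B$ is a box, its sides are just the $e^{-u_i}$.

The obstacle to applying Lemma~\ref{lem:triangular} with $Z_i=Y_i+X_{i+1}$ is that this sum may exceed $1$. The next lemma, which takes the place of the projection estimate in~\cite{CL23}, says that $Y_i$ and $X_{i+1}$ are seldom large where $u_i$ and $u_{i+1}$ are. For $0\leq y\leq1$ and $u\geq0$, put $\omega(y,u)=\max\{yu,u+\log y\}$. For $0\leq i\leq N$, set
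\[m_i=\min\{u_i,u_{i+1}\},\qquad M_i=\max\{u_i,u_{i+1}\},\qquad q_i=\EE\,\omega(Y_i,m_i)+\EE\,\omega(X_{i+1},m_i).\]

\begin{lem}\label{lem:rare}
$\sum_{i=0}^Nq_i\leq2\log K$.
\end{lem}

\begin{proof}
Fix $y\in B$ and let $Z_i=(1-y_i)X_{i+1}+y_it_i$. By~\eqref{eq:down}, $Z\in B+\sigma B$. Since $Z_i'=(1-y_i)X_{i+1}'+y_i$, we have both $\log Z_i'\geq(1-y_i)\log X_{i+1}'$ and $\log Z_i'\geq\log y_i$. Therefore,
\[\EE\log Z_i'\geq-u_{i+1}+\omega(y_i,u_{i+1}).\]
Lemma~\ref{lem:triangular} and~\eqref{eq:total} now give $\sum_i\omega(y_i,u_{i+1})\leq\log K$. In the same way, fixing $x\in B$ and taking $Z_i=(1-x_{i+1})Y_i+x_{i+1}t_i$ gives $\sum_i\omega(x_{i+1},u_i)\leq\log K$. As $\omega$ is non-decreasing in its second argument, the lemma follows by averaging over $x$ and $y$.
\end{proof}

We come now to the central estimate, a substitute for~\eqref{eq:amgm} that respects the truncation at $1$. Let $\delta=L^{-2/3}$ and define
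\[h_i(\theta)=\begin{cases}\min\{H(\theta),4M_i/L\}&\text{if }\delta\leq\theta\leq1-\delta,\\0&\text{otherwise.}\end{cases}\]

\begin{lem}\label{lem:edge}
Suppose that $L$ exceeds a sufficiently large absolute constant. Then, for every $0\leq i\leq N$ and $0\leq\theta\leq1$, there is a function $Z_i$ as in Lemma~\ref{lem:triangular} such that $0\leq Z_i\leq\min\{1,Y_i+X_{i+1}\}$ and
\[\EE\log Z_i'+(1-\theta)u_i+\theta u_{i+1}\geq h_i(\theta)-\frac{32q_i}{L}-\frac{m_i}{L^3}.\]
\end{lem}

\begin{proof}
We drop the indices from $Y_i,X_{i+1},Z_i,m_i,M_i,q_i$ and $h_i$, and call the left-hand side the \emph{gain} of $Z$. Let $V=(1-\theta)Y+\theta X$. Since $V'\geq(Y')^{1-\theta}(X')^\theta$, the gain of $V$ is non-negative. We may therefore assume that $\delta\leq\theta\leq1-\delta$.

\medskip\noindent\emph{Case 1: $M\geq2m$.} Take $Z=Y$ if $u_i\leq u_{i+1}$ and $Z=X$ otherwise. The gain is at least $\delta(M-m)\geq\delta M/2\geq4M/L$.

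\medskip\noindent\emph{Case 2: $M<2m$ and $m\leq L^{1/4}$.} Let $\rho=16m/L$, so that $\rho\leq\delta\leq1/2$, and take $Z=V+\rho V(1-V)$. Then $Z\leq1$ and $Z\leq(1+\delta)V\leq X+Y$. We have $Z'=(1+\rho(1-2V))V'$ and $\log(1+z)\geq z-z^2$ for $|z|\leq1/2$. Since $m\,\EE V\leq m\,\EE Y+m\,\EE X\leq q$, the gain is at least
\[\rho-\rho^2-2\rho\,\EE V\geq\frac{8m}L-\frac{32q}L\geq\frac{4M}L-\frac{32q}L.\]

\medskip\noindent\emph{Case 3: $M<2m$ and $m>L^{1/4}$.} Let $\varepsilon=e^{-m/2}$, so that $\varepsilon\leq m/L^3$, and take
\[Z=\frac{V+\theta\min\{Y,\varepsilon\}+(1-\theta)\min\{X,\varepsilon\}}{1+\varepsilon}.\]
Again $Z\leq\min\{1,X+Y\}$. We always have $(1+\varepsilon)Z'\geq V'\geq(Y')^{1-\theta}(X')^\theta$, while on the event $E$ that both $X$ and $Y$ are less than $\varepsilon$, \eqref{eq:amgm} gives
\[(1+\varepsilon)Z'=X'+Y'\geq e^{H(\theta)}(Y')^{1-\theta}(X')^\theta.\]
As $\omega(y,m)\geq m/2$ for $y\geq\varepsilon$, Markov's inequality gives $\mathbb{P}(E)\geq1-2q/m$. Using $h(\theta)\leq H(\theta)$ and $h(\theta)\leq8m/L$, we conclude that the gain is at least
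\[h(\theta)\mathbb{P}(E)-\varepsilon\geq h(\theta)-\frac{16q}L-\frac m{L^3}.\qedhere\]
\end{proof}

It remains to choose a weight $\theta$ for each coordinate. In the spirit of transport proofs of isoperimetric inequalities, we match the mass of the sequence $(u_i)$ with the area under the graph of $H$. That is, using~\eqref{eq:total}, we define $0=\theta_0\leq\theta_1\leq\dots\leq\theta_N=1$ by
\[L^2\int_{\theta_{i-1}}^{\theta_i}H(\theta)\,d\theta=u_i.\]
Write $d_i=\theta_i-\theta_{i-1}$ and abbreviate $h_i(\theta_i)$ to $h_i$.

\begin{lem}\label{lem:weights}
For large $L$,
\[\sum_{i=1}^Nd_iu_i+\sum_{i=0}^Nh_i\geq L-O(L^{-1/3}\log L),\]
where the implied constant is absolute.
\end{lem}

\begin{proof}
Since $h_0=h_N=0$, the left-hand side is $\sum_{i=1}^Nw_i$, where $w_i=d_iu_i+(h_{i-1}+h_i)/2$. By~\eqref{eq:total}, $\sum_i2u_i/L=L$. It is therefore enough to bound the sum of $2u_i/L-w_i$ over those $i$ for which it is positive. For such $i$, we have $0<d_i<2/L\leq\delta$ and $h_{i-1},h_i<4u_i/L$.

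If $[\theta_{i-1},\theta_i]$ is not contained in $[\delta,1-\delta]$, then it lies within $2\delta$ of $0$ or $1$. The sum of $2u_i/L$ over these $i$ is at most $4L\int_0^{2\delta}H=O(L^{-1/3}\log L)$.

For the remaining $i$, the inequalities $M_{i-1},M_i\geq u_i$ force $h_{i-1}=H(\theta_{i-1})$ and $h_i=H(\theta_i)$. The mean of $H$ on $[\theta_{i-1},\theta_i]$ is $u_i/(L^2d_i)$. By concavity, $H$ exceeds its chord on this interval by at most $d_i(H'(\theta_{i-1})-H'(\theta_i))$. Hence, by AM--GM,
\[w_i\geq d_iu_i+\frac{u_i}{L^2d_i}-d_i\big(H'(\theta_{i-1})-H'(\theta_i)\big)\geq\frac{2u_i}L-\frac2L\big(H'(\theta_{i-1})-H'(\theta_i)\big).\]
As $H'$ is decreasing, these errors add up to at most $\frac2L(H'(\delta)-H'(1-\delta))=O(L^{-1}\log L)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:limit}, $\ex(\alpha)=\tau_2(\alpha)$, so the upper bound follows from the construction in the introduction. For the lower bound, since $\tau_2(\alpha)\geq\alpha$, we may assume that $L$ is large, at the cost of decreasing $c$. By Lemma~\ref{lem:compress}, we need only consider staircases $B$ and, after shrinking one coordinate, we may take $\mu(B)=\alpha$.

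For each $0\leq i\leq N$, let $Z_i$ be given by Lemma~\ref{lem:edge} with $\theta=\theta_i$. By~\eqref{eq:down}, $Z\in B+\sigma B$. Note that
\[\sum_{i=0}^N\big((1-\theta_i)u_i+\theta_iu_{i+1}\big)=\log(1/\alpha)-\sum_{i=1}^Nd_iu_i.\]
Therefore, by Lemmas~\ref{lem:triangular}, \ref{lem:rare} and~\ref{lem:weights},
\begin{align*}
\log K&\geq\sum_{i=1}^Nd_iu_i+\sum_{i=0}^Nh_i-\frac{32}L\sum_{i=0}^Nq_i-\frac1{L^3}\sum_{i=0}^Nm_i\\
&\geq L-\frac{64}L\log K-O(L^{-1/3}\log L).
\end{align*}
If $\log K\leq L$, the last expression is at least $L-65$. In any case, then, $K\geq e^{L-65}$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}

Write $m=k-1$. Once more, the main task is to solve the problem for staircases.

\begin{lem}\label{lem:cover}
If $m$ is sufficiently large and $B$ is a staircase with $\mu(B)>1/(4m)$, then $mB+\sigma B=\TT^\ZZ$.
\end{lem}

\begin{proof}
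Suppose otherwise and let $a=\mu(B)$. All asymptotic notation refers to $m\to\infty$ and is uniform in $B$. The convolution of $1_{\sigma B}$ with $m$ copies of $1_B$ has an absolutely convergent Fourier series and vanishes at some point. By Cauchy--Schwarz and Parseval, $a^{m+1}\leq a\max_{\xi\neq0}|\widehat{1_B}(\xi)|^{m-1}$. Hence some $\xi\neq0$ satisfies
\[|\widehat{1_B}(\xi)|\geq a(4m)^{-1/(m-1)}=(1-o(1))a.\]
Choose $i$ with $\xi_i\neq0$ and let $g$ be the fibre length in direction $i$, so that $\int g=a$. Since $g-\sin(\pi g)/\pi\geq g^3$ for $0\leq g\leq1$, \eqref{eq:fourier} gives $\int g^3=o(a)$. Writing $h=\mu\{g>0\}$, H\"older's inequality gives $a^3\leq h^2\int g^3$, so $a=o(h)$. In particular, $1/h=o(m)$.

Viewing $B$ in $[0,1]^\ZZ$, let $u$ and $b$ be the largest values taken on $B$ by the coordinates $x_i$ and $x_{i+1}$, respectively. Then $B$ contains $[0,u]e_i$ and $\sigma B$ contains $[0,b]e_i$. For $0<t\leq u$, $B$ also contains $D_t\times[0,t]$, where $D_t=\{g\geq t\}$ is a closed set in the coordinates other than $i$. If $r\leq m$ is an integer with $r\mu(D_t)\geq1$, then, by Lemma~\ref{lem:kneser}, $rD_t$ is the whole torus in those coordinates. Since $mB+\sigma B\neq\TT^\ZZ$, we must then have
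\begin{equation}\label{eq:miss}
rt+(m-r)u+b<1.
\end{equation}

We apply this twice. First, take $t$ so small that $\mu(D_t)=h$ and let $r=\lceil1/h\rceil=o(m)$. This gives $u\leq(1+o(1))(1-b)/m$, so that
\[\frac1{4m}<a\leq bu\leq(1+o(1))\frac{b(1-b)}m.\]
It follows that $b=1/2+o(1)$ and that $v=a/b$ satisfies $(1-o(1))u\leq v\leq u$.

Second, take $t=2v-u$, which lies in $(0,u]$. The function $g$ is supported on the slab $\{x_{i+1}\in[0,b]\}$, where $u-g$ is non-negative with mean $u-v$. By Markov's inequality, $\mu(D_t)\geq b/2\geq1/5$, so we may take $r=5$. But
\[5t+(m-5)u=10v+(m-10)u\geq mv>\frac1{4b}\geq1-b,\]
contradicting~\eqref{eq:miss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For $0<s<1$, the box $B$ given by $x_1\in[0,s/(2m)]$ and $x_2\in[0,s/2]$ has measure $s^2/(4m)$, while every point of $mB+\sigma B$ has first coordinate in $[0,s]$. Hence $\tau_k(\alpha)<1$ for $\alpha<1/(4m)$, and the first statement follows from Theorem~\ref{thm:limit}.

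Now let $\alpha>1/(4m)$ and suppose that $\ex(k,\lambda,\alpha)<1$ for arbitrarily large $\lambda$. Then there is a generic sequence $(p_\nu,\lambda_\nu)$ with $m+\lambda_\nu\neq0$ in $\FF_{p_\nu}$, and there are sets $A_\nu$ of size at least $\alpha p_\nu$ with $mA_\nu+\lambda_\nu\cdot A_\nu\neq\FF_{p_\nu}$. Translating $A_\nu$ by $x$ translates this sum by $(m+\lambda_\nu)x$, so we may assume that the sum misses $0$. Lemma~\ref{lem:model}(b) then gives a closed cylinder $B$ with $\mu(B)>1/(4m)$ and $0\notin\Sigma_k(B)$. As $\Sigma_k(B)$ is closed, its measure is less than $1$. By Lemma~\ref{lem:compress}, there is a staircase $B'$ with $\mu(B')>1/(4m)$ and $\mu(\Sigma_k(B'))<1$, contradicting Lemma~\ref{lem:cover}.
\end{proof}

We end with two remarks. By Theorem~\ref{thm:limit}, the bounds in Theorem~\ref{thm:main} hold for the limit along any generic sequence, so they also describe almost all $\lambda\in\FF_p$ as $p\to\infty$, though our proof gives no rate of convergence. Finally, some restriction on $k$ is needed in Theorem~\ref{thm:threshold}, since the threshold for $k=2$ is $1/2$. We do not know whether it equals $1/(4(k-1))$ for every $k\geq3$.

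\begin{thebibliography}{99}

\bibitem{B08} B. Bukh, Sums of dilates, \emph{Combin. Probab. Comput.} \textbf{17} (2008), 627--639.

\bibitem{CS11} P. Candela and O. Sisask, On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime, \emph{Acta Math. Hungar.} \textbf{132} (2011), 223--243.

\bibitem{CL23} D. Conlon and J. Lim, Sums of transcendental dilates, \emph{Bull. Lond. Math. Soc.} \textbf{55} (2023), 2400--2406.

\bibitem{CL24} D. Conlon and J. Lim, Sums of dilates over groups of prime order, arXiv:2409.17112.

\bibitem{F13} G. Fiz Pontiveros, Sums of dilates in $\ZZ_p$, \emph{Combin. Probab. Comput.} \textbf{22} (2013), 282--293.

\bibitem{G05} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} \textbf{15} (2005), 340--376.

\bibitem{K56} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \emph{Math. Z.} \textbf{66} (1956), 88--110.

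\bibitem{K57} H. Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} \textbf{4} (1957), 39--52.

\bibitem{P11} A. Plagne, Sums of dilates in groups of prime order, \emph{Combin. Probab. Comput.} \textbf{20} (2011), 867--873.

\bibitem{R25} R. Raghavan, Improved bounds for the Freiman--Ruzsa theorem, arXiv:2512.11217.

\bibitem{S12} T. Sanders, On the Bogolyubov--Ruzsa lemma, \emph{Anal. PDE} \textbf{5} (2012), 627--655.

\bibitem{Sz18} B. Szegedy, Limits of functions on groups, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8135--8153.

\end{thebibliography}

\end{document}
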